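# Polynomial-time importance sampling and limiting statistics of coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an importance-sampling algorithm for $N$ globally coupled oscillators and prove that it estimates exponentially small tail probabilities in a time polynomial in $N$. It applies at any coupling to the Kuramoto model and to the Hamiltonian mean-field model in its Gibbs state. For either tail of the finite-time Lyapunov exponent, $O(N/\delta^2)$ independent trajectories give relative error $\delta$, for all thresholds outside a set of arbitrarily small length. We also derive the limiting distributions, with all moments, of this exponent and of the time-averaged order parameter for incoherent initial states. The skewness of the order parameter tends to a finite positive number, and that of the Lyapunov exponent to a number in $[-2,2]$. The growth of the skewness with $N$ reported in earlier simulations therefore cannot continue.

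## I. Introduction

When a deterministic many-body system starts from a random state, each finite-time measurement has a distribution. Its tails record the trajectories that behave differently from the rest. For macroscopic observables these are exponentially rare in the number $N$ of particles, and are usually sought with biased dynamics [2] or with Markov chains on initial conditions [3].

Gupta, Leitão and Altmann [1] brought the second approach to the Kuramoto model and the Hamiltonian mean-field (HMF) model. They sampled the finite-time Lyapunov exponent (FTLE) and the time-averaged synchronization order parameter (TASOP), and supported the efficiency of their chain by autocorrelations measured up to $N=1024$. They found that the distributions narrow while the magnitude of their skewness increases, and left the explanation of these scalings open. Can the tails be computed at a cost that is guaranteed to be polynomial in $N$? How do the moments behave as $N\to\infty$?

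In this work, we address both questions with proofs. Theorem 1 bounds the cost of a new sampler, without assuming that the dominant rare fluctuation is known, unique or nondegenerate. Theorem 2 gives the limit laws and shows that the skewness converges.

The closest guarantees we know of concern other problems. For interacting diffusions, importance sampling changes the driving noise [4,5], and the many-particle efficiency results of Ref. [4] require suitable subsolutions of a Hamilton–Jacobi equation on a space of measures. Koehler, Lee and Risteski [6] sample approximately low-rank Ising models in polynomial time (see also Ref. [7]). We borrow their strategy of enumerating a few collective directions and finding a tilt by gradient ascent. Related ideas are Bolthausen's Laplace approximations [8], decompositions into product measures [9], and umbrella windows [10]. Here the observable is a nonlinear function of an entire trajectory, and the event is a sharp threshold.

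Sections II and III describe the models and the algorithm. Section IV states the results and Sec. V their limitations. The proofs are in three appendices. No simulations are reported.

## II. Model

Oscillator $i$ has a phase $\theta_i$ and a tangent displacement $y_i=\delta\theta_i$. We write $\langle\cdot\rangle$ for the average over oscillators, and set $Z_\varphi=\langle\varphi e^{i\theta}\rangle$ and $Z=Z_1$. The coupling is $K>0$.

(i) The Kuramoto model, with quenched natural frequencies $u_i$, is
$$\dot\theta_i=u_i+K\,\mathrm{Im}(Ze^{-i\theta_i}),\qquad \dot y_i=K\,\mathrm{Re}[(Z_y-y_iZ)e^{-i\theta_i}].\tag{1}$$

(ii) The HMF model, with initial velocities $u_i$ and with $w_i=\dot y_i$, is
$$\ddot\theta_i=K\,\mathrm{Im}(Ze^{-i\theta_i}),\qquad \ddot y_i=K\,\mathrm{Re}[(Z_y-y_iZ)e^{-i\theta_i}].\tag{2}$$

The initial tangent vector has entries $\eta_i=y_i(0)$ in case (i) and $\eta_i=(y_i(0),w_i(0))$ in case (ii). With $w\equiv0$ in case (i), the TASOP and the FTLE are
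$$R_T=\frac1T\int_0^T|Z|\,dt,\qquad \lambda_T=\frac1{2T}\ln\frac{\langle y^2+w^2\rangle(T)}{\langle y^2+w^2\rangle(0)}.\tag{3}$$

Let $R=|Z(0)|$ and, for a temperature $\Theta$, let $\kappa=K/2\Theta$. We consider four ensembles.

- **(K)** Kuramoto model, with independent uniform phases.
- **(G)** HMF Gibbs state. The velocities are independent centered Gaussians of variance $\Theta$, and the phases have weight $e^{N\kappa R^2}$.
- **(M)** HMF microcanonical state with zero momentum and energy density $\epsilon=(\Theta+K)/2$. The phases have weight $(1+2\kappa R^2)^{(N-3)/2}$, and the velocities are uniform on the sphere $\langle u\rangle=0$, $\langle u^2\rangle=\Theta+KR^2$.
- **(M₀)** As (M), but with uniform phases. This is the preparation in Appendix B of Ref. [1].

The homogeneous phase of the HMF model, $\epsilon>3K/4$, corresponds to $\kappa<1$.

Gaussian fluctuations around the Vlasov limit go back to Braun and Hepp [11], and order-parameter covariances for the Kuramoto model were studied in Refs. [12,13]. Work on the size dependence of Lyapunov exponents [14,15] has concentrated on infinite times. Here $T$ is arbitrary but fixed.

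## III. Method

Let $x_i=(\theta_i,u_i,\eta_i)$ be the initial data and $\mu=N^{-1}\sum_i\delta_{x_i}$. In ensembles (K) and (G), the state has law $e^{NU(\mu)}p$, where $p=\prod_ip_i$. Under $p_i$, the phase is uniform, $\eta_i$ is fixed, and $u_i$ is fixed in (K) and Gaussian in (G). We have $U=0$ in (K). In (G), a Gaussian linearization gives $U=\kappa R^2-N^{-1}\ln\mathcal N_\kappa$, with
$$\mathcal N_\kappa=E_p\,e^{N\kappa R^2}=\int_0^\infty 2re^{-r^2}I_0\big(2r\sqrt{\kappa/N}\big)^N dr .\tag{4}$$

Appendix A represents measures as vectors in a Hilbert space $\mathcal H$, with $(f,\mu)=\int f\,d\mu$. It defines *smooth* observables, which have a bounded Lipschitz gradient in $\mathcal H$. These include $U$, $\pm\lambda_T$, and the time average of any $C^2$ function of $Z$.

We wish to estimate $P(a)=\mathrm{Prob}(O\ge a)$ for a smooth $O$. Fix $L>0$, and choose $M$ so that $F=U+bO$ satisfies
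$$|F(\mu+\Delta)-F(\mu)-(F'(\mu),\Delta)|\le(M-1)\|\Delta\|^2\tag{5}$$
for all $b\in[0,L]$. The constants $k,\rho,\gamma$ below are independent of $N$ and are fixed in Appendix B.

### A. Dividing the states into cells

Let $\Pi$ project onto the first $k$ basis vectors of $\mathcal H$, and let $\Pi^\perp=1-\Pi$. For $c$ on the cubic lattice of spacing $N^{-1/2}$ in the range of $\Pi$, set
$$\chi_c(\mu)=e^{-NM\|\Pi\mu-c\|^2}/\vartheta(\mu),$$
where $\vartheta$ normalizes the sum over the lattice to one. It lies between two positive constants depending only on $k$ and $M$. We keep the $O(N^{k/2})$ cells with $\|c\|\le\rho$, and merge the others into one cell $\chi_\infty$.

### B. Given a cell, preparing a proposal

For $h\in\mathcal H$, define
$$q_i^h\propto e^hp_i,\qquad m(h)=\frac1N\sum_iq_i^h,\qquad \Lambda(h)=\frac1N\sum_i\ln\int e^hdp_i .$$
For each retained cell and each $b\in\{0,L/N,\dots,L\}$, let
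$$\Phi(\mu)=U(\mu)+b\,(O(\mu)-a)-M\|\Pi\mu-c\|^2 .$$
Starting from $h=0$, iterate
$$h\to h+\gamma r,\qquad r=\Phi'(m(h))-h,\tag{6}$$
until $\|r\|\le1/N$. Keep the value of $b$ that minimizes $D_b(O(m(h)))$, where
$$D_b(o)=L(a-o)_++b(o-a)\ge0 .$$
Record the resulting tilt $h_c$ and the value $J_c$ of
$$J(h)=\Phi(m(h))-(h,m(h))+\Lambda(h).$$

### C. Drawing and weighting a state

Let $\Xi=\sum_ce^{NJ_c}$. Choose cell $c$ with probability $\pi_c=e^{NJ_c}/2\Xi$, or the outer cell with probability $\pi_\infty=1/2$ and tilt $h_\infty=0$. Draw the oscillators independently from $q_i^{h_c}$, integrate one trajectory, and return
$$W=\frac{\chi_c(\mu)}{\pi_c}\,e^{N[U(\mu)+\Lambda(h_c)-(h_c,\mu)]}\,\mathbf 1\{O(\mu)\ge a\}.\tag{7}$$
Successive samples are independent.

## IV. Results

We first quantify the efficiency. As usual, one-oscillator draws and $N$-body trajectories are treated as exact. Define the softened tail
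$$S(a)=E\,e^{-LN(a-O)_+}\ge P(a).$$

**Theorem 1.** *Consider (K) with $\langle u^2\rangle\le C_0$, or (G) at any temperature. Let $\max_i|\eta_i|\le C_0$ and $\langle|\eta|^2\rangle\ge1/C_0$. Fix $T$, $K$, $L$ and a smooth observable $O$. There is a constant $C$, independent of $N$ and of the threshold $|a|\le\sup|O|$, such that the following hold.*

*(i) The preparation in Sec. III B takes time at most $CN^C$, and*
$$EW=P(a),\qquad EW^2\le CN\,S(a)^2 .$$

*(ii) For every $I>0$, the thresholds with $P(a)\ge e^{-IN}$ satisfy $S(a)\le2P(a)$, except on a set of length at most $2I/L$.*

*(iii) For the TASOP evaluated by an $n$-point quadrature with positive weights, a variant of the algorithm satisfies (i) with $EW^2\le CN^{n+1}S(a)^2$.*

By Chebyshev's inequality, (i) and (ii) give relative error $\delta$, with probability $3/4$, from $O(N/\delta^2)$ trajectories. Direct sampling needs of order $1/(\delta^2P(a))$, which may be $e^{IN}/\delta^2$. The exceptional set is made as small as desired by increasing $L$. The theorem holds below, at and above the synchronization transition.

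We now turn to the moments. In (K), let the frequencies be drawn independently from a law of finite variance, and then held fixed. Let the components of the tangent vector be independent and identically distributed, nonconstant, and with all moments finite. Reference [1] does not specify their law, so we allow any such choice.

The limit is described by a linear Gaussian problem. Let $\hat g$ be the characteristic function of the frequency law in (K), and $\hat g(t)=e^{-\Theta t^2/2}$ otherwise. Let $(y_t,w_t)$ be the $K=0$ evolution of one tangent entry, centered to have mean zero. Write $\varphi_t=\varphi(y_t,w_t)$, and let a bar denote the average over this entry. Set

- $\ell(t)=1$ and $G=y$ for the Kuramoto model;
- $\ell(t)=t$ and $G=(T-t)y+[1+(T-t)^2]w$ for the HMF model.

For real polynomials $\varphi$ of degree at most two, let $\xi_\varphi$ be centered circular complex Gaussian processes with
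$$E\,\xi_\varphi(t)\xi_\psi(s)^*=\hat g(t-s)\,\overline{\varphi_t\psi_s}+\kappa'\,\hat g(t)\hat g(s)^*\,\overline{\varphi_t}\;\overline{\psi_s}.\tag{8}$$
Here $\kappa'=\kappa/(1-\kappa)$ in (G) and (M), and $\kappa'=0$ in (K) and (M₀). Define $\zeta_\varphi$ by the Volterra equations
$$\begin{aligned}\zeta_\varphi(t)=\xi_\varphi(t)+\frac K2\int_0^t ds\,\hat g(t-s)\Big\{&\ell(t-s)\,\overline{\varphi_t}\,\zeta_1(s)\\&+\overline{[\ell(t-s)\,\partial_y\varphi+\partial_w\varphi]_t\,[\zeta_y(s)-y_s\zeta_1(s)]}\Big\}.\end{aligned}\tag{9}$$
Finally, let $\lambda^0_N$ be the FTLE at $K=0$, and let $e_0$ be the limit of $\langle y^2+w^2\rangle(T)$ at $K=0$.

**Theorem 2.** *Consider (K), or any of (G), (M), (M₀) with $\kappa<1$. For almost every realization of the frequencies and of a fixed tangent vector, the following limits hold in distribution and with all moments:*
$$\sqrt N\,R_T\to\varrho=\frac1T\int_0^T|\zeta_1|\,dt,\tag{10}$$
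$$N(\lambda_T-\lambda_N^0)\to\mathcal Q=\frac{K}{Te_0}\int_0^T\mathrm{Re}\big(\zeta_y\zeta_G^*-\zeta_1\zeta_{Gy}^*\big)\,dt.\tag{11}$$
*Both limits have positive variance, and their skewnesses satisfy*
$$0<\mathrm{skew}(\varrho)<\infty,\qquad|\mathrm{skew}(\mathcal Q)|\le2 .$$
*If the tangent vector is redrawn for every sample, Eq. (11) still holds. In the HMF model, $\lambda_N^0$ then dominates the fluctuations of $\lambda_T$, which are asymptotically Gaussian of order $N^{-1/2}$, with skewness tending to zero.*

This determines the asymptotic scalings asked for in Ref. [1]. The mean and standard deviation of the TASOP are of order $N^{-1/2}$. For a fixed tangent vector, the standard deviation of the FTLE is of order $N^{-1}$.

The theorem confirms that the TASOP stays asymmetric as $N\to\infty$, but in every case covered the skewness converges. In these settings, an increase over $32\le N\le1024$ must be a finite-size or a sampling effect. We do not determine which.

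For centered tangent components in the HMF model, $\lambda_T\to(2T)^{-1}\ln(1+T^2/2)$, which is about $0.197$ at $T=10$. This value does not depend on $K$. It is produced by the shear of free rotation, so a positive limiting FTLE is not in itself a sign of chaos.

## V. Conclusions and perspectives

We have given a sampler for rare trajectories of coupled oscillators with a proven polynomial cost, and have obtained the limit laws behind the observed scaling of the moments.

Theorem 1 has several limitations. Its constants and the degree of the preparation time depend on $T$, $K$ and $L$ and may be very large, so we make no claim about practical speed. It covers the TASOP through a fixed quadrature, not through the exact integral. It also does not cover the fixed-energy ensembles. Theorem 2 has neither of the last two restrictions. Removing them from Theorem 1, and letting $T$ grow with $N$, are natural next steps.

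## Appendix A: Smoothness of the observables

Write $[u]=(1+u^2)^{1/2}$. Let $\mathcal H$ consist of the real polynomials $f=\sum_{|\alpha|\le2}f_\alpha(\theta,u)\eta^\alpha$ with finite norm
$$\|f\|^2=\sum_\alpha\sum_{|\beta|\le3}\int|\partial^\beta f_\alpha|^2\,[u]^{-4/3}\,d\theta\,du .$$
An orthonormal basis is obtained by the Gram–Schmidt procedure from products of trigonometric functions, Hermite functions and monomials in $\eta$. Let $\mathcal B$ be the subspace on which all these derivatives are bounded, with the supremum norm. The weight is integrable, so $\|f\|\le C\|f\|_{\mathcal B}$.

Sobolev's inequality on strips of unit width in $u$ gives $f(x)=(f,\Gamma(x))$ for a vector $\Gamma(x)\in\mathcal H$. Both $\|\Gamma(x)\|$ and the local Lipschitz constant of $\Gamma$ in $(\theta,u)$ are at most $C[u]^{2/3}(1+|\eta|^2)$. We identify $\mu$ with $\int\Gamma\,d\mu$.

For bounded $\eta$, the map $\Gamma(x)/[u]$ is continuous and vanishes at infinity, so its range is precompact. Hence
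$$\|\Pi^\perp\Gamma(x)\|\le\varepsilon_k[u],\qquad\varepsilon_k\to0\ \text{ as }k\to\infty.\tag{A1}$$

We work on the convex set of probability measures for which $\Gamma$ is integrable and $\int|\eta|^2d\mu$ lies in a fixed compact subinterval of $(0,\infty)$. A bounded function $F$ on this set is *smooth* if its derivative along segments is given by a gradient $F'(\mu)$ that is bounded in $\mathcal B$ and satisfies $\|F'(\mu)-F'(\mu')\|\le C\|\mu-\mu'\|$. All bounds must be independent of $N$.

**Lemma 1.** *The averages $Z_\varphi(t)$ and $\langle\varphi\rangle(t)$, for polynomials $\varphi$ of degree at most two, are smooth uniformly in $t\le T$. So are $\lambda_T$ and the time averages of $C^2$ functions of $Z$.*

*Proof.* The tangent equation is linear, with operator norm at most $1+2K$ on $L^2(\mu)$. Thus the ratio in Eq. (3) is bounded above and below, and the field $A=(Z,Z_y)$ is bounded.

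Prescribe a bounded continuous field $A$ and solve Eq. (1) or (2) for a single oscillator. Then $\theta(t)-\theta(0)-ut$ is bounded, $y(t)$ and $w(t)$ are affine in $\eta$, and $u$ enters the forces only through $e^{iut}$. Put $\Psi_t(A)=(e^{i\theta(t)},y(t)e^{i\theta(t)})$. By Gronwall's inequality, $\Psi_t$ and its first two derivatives in $A$ are bounded in $\mathcal B$. The first derivative has the form $\int_0^t\Psi_{t,s}\,\delta A(s)\,ds$, with $\Psi_{t,s}$ bounded in $\mathcal B$ and Lipschitz in $A$.

The actual field solves $A(t)=(\Psi_t(A),\mu)$. The linearization of this equation is a Volterra equation with the bounded kernel $(\Psi_{t,s},\mu)$, and so has a bounded resolvent $\mathcal R(t,s)$. By the implicit function theorem, $A(t)$ has gradient
$$\Psi_t+\int_0^t\mathcal R(t,s)\Psi_s\,ds ,$$
which is bounded in $\mathcal B$. Therefore $A$ is Lipschitz in $\mu$. It follows that $\Psi_t$, the kernel, the resolvent and the gradient are Lipschitz in $\mu$ too. The other observables follow by the chain rule. ∎

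We also use the inequality of Pinelis and Sakhanenko [16]. For independent centered vectors $v_i$ in a Hilbert space,
$$E\cosh\Big(t\Big\|\sum_iv_i\Big\|\Big)\le\prod_iE\big(e^{t\|v_i\|}-t\|v_i\|\big).$$
If $Ee^{\|v_i\|^2/\tau_i^2}\le2$, the $i$th factor is at most $e^{Ct^2\tau_i^2}$. Markov's inequality then gives, for an absolute constant $C$,
$$E\exp\Big(\Big\|\sum_iv_i\Big\|^2\Big/C\sum_i\tau_i^2\Big)\le2.\tag{A2}$$

## Appendix B: Efficiency of the algorithm

We prove Theorem 1. The constants are fixed in the order $M,\rho,H,k,\gamma$, where $H$ will bound the tilts. None depends on $N$, $a$, $b$ or the cell.

**1. The outer cell.** For large $\rho$, Eq. (A2) gives $p(\|\mu\|>\rho/2)\le2e^{-N\rho^2/C}$. If $\|\mu\|\le\rho/2$, then $\chi_\infty\le C_ke^{-NM\rho^2/8}$. Since $U$ is bounded and $S(a)\ge e^{-2LN\sup|O|}$, we can fix $\rho$, independently of $k$, so that
$$E_p\big[\chi_\infty e^{2NU}\big]\le C_kS(a)^2.\tag{B1}$$

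**2. The tilts stay bounded.** In (K), $\|m(h)\|\le C$. In (G), the entropy inequality gives
$$\frac{E_qu^2}{4\Theta}\le C+E_qh-E_ph\le C+C\|h\|\big(E_q[u]^2\big)^{1/3},$$
and therefore $\|m(h)\|\le C(1+\|h\|)^{1/2}$. In both cases $\|\Phi'(m(h))\|\le C(1+\|h\|)^{1/2}$, with $C$ independent of $k$. For $\gamma\le1$, the iteration (6) thus stays in a ball $\|h\|\le H$.

On this ball, the velocities in (G) have uniformly Gaussian tails, and in both ensembles the first three derivatives of $\Lambda$ are bounded. The covariance operator $\Sigma(h)=\Lambda''(h)=m'(h)$ is nonnegative and satisfies $\|\Pi^\perp\Sigma\,\Pi^\perp\|\le C\varepsilon_k^2$.

Let $\Delta=\mu-m(h)$, and let $E_q$ denote expectation under $\prod_iq_i^h$. By Eqs. (A1) and (A2), for $k$ large enough,
$$E_q\,e^{2MN\|\Pi^\perp\Delta\|^2}\le2,\qquad E_q\|\Delta\|^2\le C/N.\tag{B2}$$

**3. The iteration terminates.** The gradient of $J$ is $\Sigma r$, which is Lipschitz on the ball. At step $j$ we therefore have
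$$J_{j+1}\ge J_j+\gamma(r_j,\Sigma_jr_j)-C\gamma^2\|r_j\|^2 .$$
Also $r_{j+1}=(1-\gamma)r_j+\Phi'(m_{j+1})-\Phi'(m_j)$. For small $\gamma$, this gives $\|r_{j+1}\|\le(1-\gamma/2)\|r_j\|+C\gamma\|\Sigma_jr_j\|$. By convexity of the square,
$$\|r_{j+1}\|^2\le(1-\gamma/2)\|r_j\|^2+C_1\gamma\,(r_j,\Sigma_jr_j).$$
For small $\gamma$, the bounded quantity $\|r_j\|^2-C_1J_j$ thus decreases by at least $\gamma\|r_j\|^2/4$ at each step. The iteration stops within $CN^2$ steps.

Each step requires quadratures in $(\theta,u)$ and the solution of the mean-field equations. The coefficient functions have bounded derivatives of every order. Truncating $u$ at a power of $N$ and using polynomially many grid points therefore gives accuracy $N^{-3}$ in polynomial time. Such errors add $O(N^{-3})$ to the descent inequality and do not affect the argument. There are $O(N^{k/2+1})$ pairs $(c,b)$, so the whole preparation takes polynomial time.

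**4. The choice of $b$.** Equation (5) implies
$$\Phi(\mu')-\Phi(\mu)-(\Phi'(\mu),\mu'-\mu)\le M\|\Pi^\perp(\mu'-\mu)\|^2.\tag{B3}$$
Let $h_1,h_2$ be the outputs for neighboring values of $b$, and put $d=m(h_1)-m(h_2)$. Then $d=\bar\Sigma(h_1-h_2)$, where $\bar\Sigma$ is the average of $\Sigma$ along the segment. With $s^2=(h_1-h_2,d)$, we get $\|d\|\le Cs$ and $\|\Pi^\perp d\|\le C\varepsilon_ks$.

Apply Eq. (B3) in both directions, and use $\|r\|\le1/N$. This yields
$$s^2\le2M\|\Pi^\perp d\|^2+C\|d\|/N\le CM\varepsilon_k^2s^2+Cs/N .$$
For large $k$ it follows that $\|d\|\le C/N$. Hence $O(m)$ changes by at most $C/N$ between neighboring values of $b$.

If $O(m)\ge a$ at $b=0$, or $O(m)\le a$ at $b=L$, then $D_b=0$ there. Otherwise some $b$ has $|O(m)-a|\le C/N$. In all cases the selected value satisfies
$$D_b(O(m))\le C/N.\tag{B4}$$

**5. Upper bound on the weights.** Fix a retained cell, with $h=h_c$, and define
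$$V_c=\chi_c\,e^{NU-LN(a-O)_+}\frac{dp}{dq}=\frac{e^{NJ_c}}{\vartheta}\,e^{N[\Phi(\mu)-\Phi(m)-(h,\Delta)]-ND_b(O(\mu))}.$$
We have $h=\Phi'(m)-r$ and $|(r,\Delta)|\le\|\Delta\|^2+\|r\|^2/4$. Equation (5) then gives
$$-1-2MN\|\Delta\|^2\le N[\Phi(\mu)-\Phi(m)-(h,\Delta)]\le1+MN\|\Pi^\perp\Delta\|^2.\tag{B5}$$
Since $D_b\ge0$, Eq. (B2) yields
$$E_qV_c^2\le Ce^{2NJ_c}.\tag{B6}$$

**6. Lower bound on the weights.** The variable $Y=N(O'(m),\Delta)$ is a sum of independent centered terms, each bounded by a constant $B$. Let $\sigma^2\le B^2N$ be its variance, and let $\Omega=\{|Y|\le40B\}$. We claim that
$$q(\Omega)\ge\frac1{C\sqrt N},\qquad E_q\big[N\|\Delta\|^2\,\big|\,\Omega\big]\le C.\tag{B7}$$

If $\sigma\le20B$, Chebyshev's inequality gives $q(\Omega)\ge3/4$, and the claim follows from Eq. (B2).

Otherwise we use the Berry–Esseen theorem [17], by which the distribution function of $Y/\sigma$ differs from the standard normal one by at most $B/\sigma$. The normal density exceeds $0.05$ on $[-2,2]$, so $q(\Omega)\ge2B/\sigma$.

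Split the oscillators into two groups, each carrying at least a third of $\sigma^2$, and write $\Delta=\Delta_1+\Delta_2$ accordingly. Conditionally on either group, Berry–Esseen applied to the other bounds the probability of $\Omega$ by $C/\sigma$. Hence
$$E_q\big[\|\Delta_j\|^2\mathbf 1_\Omega\big]\le\frac C\sigma E_q\|\Delta_j\|^2\le\frac C{\sigma N},\qquad j=1,2,$$
which proves Eq. (B7).

The function $D_b$ is $L$-Lipschitz. On $\Omega$, Eq. (B4) and the smoothness of $O$ give $ND_b(O(\mu))\le C+CN\|\Delta\|^2$. Combining this with Eqs. (B5) and (B7), and applying Jensen's inequality conditionally on $\Omega$, we obtain
$$E_qV_c\ge e^{NJ_c}/(C\sqrt N).\tag{B8}$$

**7. Proof of (i).** The cells form a partition of unity, so $EW=P(a)$. Summing Eq. (B8) over the cells gives $\Xi\le C\sqrt N\,S(a)$. The indicator in Eq. (7) is at most $e^{-LN(a-O)_+}$. By Eqs. (B1) and (B6),
$$EW^2\le\sum_c\frac{Ce^{2NJ_c}}{\pi_c}+CS(a)^2\le C\Xi^2+CS(a)^2\le CN\,S(a)^2 .$$
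The same bound holds if the indicator is replaced by any function between $0$ and $e^{-LN(a-O)_+}$.

**8. Proof of (ii).** The function $f(a)=\min\{I,-N^{-1}\ln P(a)\}$ is nondecreasing, with values in $[0,I]$. By the one-sided Hardy–Littlewood maximal inequality, the points $a$ at which $f(a)-f(a-s)>Ls/2$ for some $s>0$ form a set of length at most $2I/L$. At any other point with $P(a)\ge e^{-IN}$,
$$S(a)=\int_0^\infty LNe^{-LNs}P(a-s)\,ds\le P(a)\int_0^\infty LNe^{-LNs/2}ds=2P(a).$$

**9. Proof of (iii).** Let $O=\sum_{j=1}^n\nu_j|Z(t_j)|$, with $\nu_j>0$ and $\sum_j\nu_j=1$. For $\alpha$ on a grid of spacing at most $N^{-1/2}$ in the $n$-torus, define
$$O_\alpha=\sum_j\nu_j\,\mathrm{Re}\big[e^{-i\alpha_j}Z(t_j)\big]\le O .$$
These observables are uniformly smooth, and there are $n_*\le CN^{n/2}$ of them. For each state, the maximizing grid point, with ties broken by a fixed rule, satisfies $O_\alpha\ge O-1/N$.

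Draw $\alpha$ uniformly and run the algorithm for $O_\alpha$, replacing the indicator by $n_*\mathbf 1\{O\ge a,\ \alpha\text{ is the maximizer}\}$. The estimator is unbiased, and the new factor is at most $n_*e^Le^{-LN(a-O_\alpha)_+}$. The softened tail of $O_\alpha$ is at most that of $O$, so step 7 gives $EW^2\le Cn_*^2N\,S(a)^2$. ∎

## Appendix C: Limiting distributions

We prove Theorem 2.

**1. An identity for the FTLE.** Set $\mathcal E(t)=\langle y^2\rangle$ for the Kuramoto model, and $\mathcal E(t)=\langle(y+(T-t)w)^2+w^2\rangle$ for the HMF model. Then
$$\lambda_T-\lambda_N^0=\frac1{2T}\ln\frac{\mathcal E(T)}{\mathcal E(0)},\qquad\mathcal E(0)\to e_0 .$$
Differentiation gives $\dot{\mathcal E}=2\langle G\dot y\rangle$ in the first case and $\dot{\mathcal E}=2\langle G\dot w\rangle$ in the second. In both,
$$\dot{\mathcal E}=2K\,\mathrm{Re}\big(Z_yZ_G^*-ZZ_{Gy}^*\big).\tag{C1}$$
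The tangent forces sum to zero and depend only on the differences $y_j-y_i$. Adding a constant to all the $y_i(0)$, or to all the $w_i(0)$, therefore leaves $\dot{\mathcal E}$ unchanged. We may thus use centered components in Eq. (C1).

**2. Uniform phases.** First take independent uniform phases and condition on all the $(u_i,\eta_i)$. For the HMF model, the $u_i$ are here either Gaussian or uniform on the sphere $\langle u\rangle=0$, $\langle u^2\rangle=\Theta$, independently of the phases.

Let $m$ be the conditional mean of $\mu$, and $\Delta=\mu-m$. By Young's inequality and Eq. (A2), the moments of $\sqrt N\|\Delta\|$ are bounded by powers of $\langle[u]^2+|\eta|^{12}\rangle$. They are therefore bounded uniformly in $N$.

At $m$ the motion is free and every $Z_\varphi$ vanishes. Lemma 1 gives $\sup_t|Z_\varphi|\le C\|\Delta\|$, and shows that $Z_\varphi$ equals its linearization at $m$ up to $O(\|\Delta\|^2)$. With a superscript $0$ for free motion, the first-order changes of a trajectory are
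$$\delta\theta(t)=K\int_0^t\ell(t-s)\,\mathrm{Im}\big(Ze^{-i\theta^0}\big)ds,$$
$$\delta y(t)=K\int_0^t\ell(t-s)f(s)\,ds,\qquad\delta w(t)=K\int_0^tf(s)\,ds,$$
where $f=\mathrm{Re}[(Z_y-y^0Z)e^{-i\theta^0}]$, and $\delta w$ is absent for the Kuramoto model.

Insert these in $\sqrt NZ_\varphi$ and average over the uniform phase. The result is Eq. (9), with empirical averages over $(u_i,\eta_i)$ in the kernels, and with source
$$N^{-1/2}\sum_i\varphi(y_i^0(t),w_i^0)\,e^{i(\theta_i+u_it)} .$$
The kernels converge boundedly by the law of large numbers, so the resolvents converge as operators on $L^2[0,T]$. The sources are sums of independent circular terms. By the Lindeberg central limit theorem in Hilbert space, they converge in $L^2[0,T]$, jointly with $\sqrt NZ(0)$, to the processes (8) with $\kappa'=0$. Hence $\sqrt NZ_\varphi\to\zeta_\varphi$ jointly in distribution, with all moments bounded.

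**3. The other ensembles.** In (M) and (M₀), the velocities are those of step 2 multiplied by $(1+2\kappa R^2)^{1/2}$. By the Lipschitz bound on $\Gamma$, this moves $\mu$ by at most $CR^2\langle[u]^2+|\eta|^{12}\rangle$. That is $O(1/N)$ in every moment, and is negligible.

The phase weights of (G) and (M) both converge to $e^{\kappa|\xi_1(0)|^2}$, and both are at most $e^{N\kappa R^2}$. Since $I_0(z)\le e^{z^2/4}$, Eq. (4) gives $\mathcal N_\beta\le1/(1-\beta)$ for $\beta<1$. The weights are thus bounded in $L^j$ for some $j>1$, and Hölder's inequality preserves the convergence of all moments.

The limiting weight changes the variance of $\xi_1(0)$ from $1$ to $1/(1-\kappa)$. By Gaussian regression on $\xi_1(0)$, this produces the second term of Eq. (8).

Equation (10) now follows. Equation (11) follows from Eq. (C1), because $\mathcal E(T)/\mathcal E(0)$ is bounded above and below.

**4. Skewness of $\mathcal Q$.** The variable $\mathcal Q$ is a bounded Hermitian form in a circular Gaussian vector with trace-class covariance. Diagonalizing it gives $\mathcal Q=\sum_ja_jX_j$, where the $X_j$ are independent unit exponentials and $\sum_j|a_j|<\infty$. If the variance $\sum_ja_j^2$ is positive, then
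$$|\mathrm{skew}(\mathcal Q)|=2\,\Big|\sum_ja_j^3\Big|\Big/\Big(\sum_ja_j^2\Big)^{3/2}\le2 .$$

To prove positivity, condition on $\xi_y$ and $\xi_w$. By Eqs. (8) and (9), they determine $\zeta_y$ and $\zeta_w$ and are independent of $\zeta_1$. The conditional mean of $\zeta_1\zeta_{Gy}^*$ is therefore constant. It suffices to show that $\int\mathrm{Re}(\zeta_y\zeta_G^*)\,dt$ is not almost surely constant. For the Kuramoto model this is $\int|\zeta_y|^2dt$, and the claim is clear.

For the HMF model, $\xi_y-t\xi_w$ and $\xi_w$ are independent stationary processes with everywhere positive spectral density. The pair thus has full support in $L^2\times L^2$. Equation (9) maps it to $(\zeta_y,\zeta_w)$ by a bounded bijection, so that pair has full support too. The continuous form equals $0$ at $(0,0)$ and $T^2/2$ at $(1,0)$, so it is not constant.

**5. Skewness of $\varrho$.** The variable $\varrho$ is a continuous norm of a nonzero Gaussian vector, and so has finite moments and positive variance. Let $\mathsf N$ be the standard normal distribution function. Ehrhard's inequality [18] implies that $s\mapsto\mathsf N^{-1}(\mathrm{Prob}(\varrho\le s))$ is concave. Hence $\varrho$ has the law of an increasing convex function of a standard normal variable $z$. This function is positive, so it is not affine.

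We conclude with van Zwet's comparison argument [19]. Let $F(z)$ be the function rescaled to mean zero and variance one. The convex function $F(z)-z$ has mean zero, and so changes sign once or twice.

A single change, at $z_1$, is impossible. Since $F$ is increasing, $\int_z^{F(z)}(s-z_1)\,ds$ would have a constant sign without vanishing identically, whereas its mean is zero.

The signs are therefore $+,-,+$, with zeros $z_1<z_2$. Monotonicity keeps $z$ and $F(z)$ in the same one of the three intervals. Thus $\int_z^{F(z)}(s-z_1)(s-z_2)\,ds$ is nonnegative and not identically zero. Its mean is $EF^3/3$, so $\mathrm{skew}(\varrho)>0$.

**6. A redrawn tangent vector.** The average $\langle|\eta|^2\rangle$, with or without centering, leaves a fixed compact subinterval of $(0,\infty)$ with probability smaller than any power of $1/N$. Since $\lambda_T$ is bounded, steps 1–4 remain valid.

For the Kuramoto model, $\lambda_N^0=0$. For the HMF model,
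$$\lambda_N^0=\frac1{2T}\ln\frac{\langle(y+Tw)^2+w^2\rangle}{\langle y^2+w^2\rangle},$$
evaluated on the initial entries. This is a smooth function of two sample means. Its linearization has positive variance, because the cross term $2Tyw$ cannot be cancelled by functions of $y$ or $w$ alone. The central limit theorem, with convergence of moments, gives Gaussian fluctuations of order $N^{-1/2}$. These dominate the $O(1/N)$ term in Eq. (11), so the skewness tends to zero. ∎
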